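\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ess}{\mathrm{ess}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A uniform gap between the Hodge and Dirichlet spectra\\ of Euclidean open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an arbitrary open set $\Omega\subset\R^n$, we compare the bottom $\gamma_p(\Omega)$ of the spectrum of the Hodge Laplacian on coexact $p$-forms, under relative boundary conditions, with the bottom $\lambda_1(\Omega)$ of the Dirichlet spectrum. Ferraresso and Marletta obtained a strict inequality for the Maxwell operator in $\R^3$ and asked for its extension to all degrees and dimensions. We settle this question by proving that
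$$\gamma_p(\Omega)\le\Big(1-\frac{p}{11\,n^2\log (2n)}\Big)\lambda_1(\Omega)\qquad\text{for }1\le p\le n-1.$$
The same bound holds for the essential spectra. When $p\le n/4$, the size of the gap is optimal up to the logarithm and a numerical factor. The proof has two ingredients. A spectral gap on coexact forms bounds the low frequencies of closed forms of the same degree, and an entropy argument shows that the frequencies of a Dirichlet ground state cannot concentrate on a sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}
Comparing the spectra of different boundary value problems on one domain is a classical theme of spectral geometry. For Maxwell's equations, the question is whether the lowest frequency of a perfectly conducting cavity lies below that of the scalar Dirichlet problem. Rohleder \cite{Rohleder} proved that it does, strictly, in bounded Lipschitz domains. Ferraresso and Marletta \cite{FM} then removed all assumptions of boundedness and regularity. In that setting eigenfunctions need not exist, so strictness cannot be obtained by counting them. In \cite[Section 4]{FM} they raised the problem of extending the inequality to differential forms of any degree in $\R^n$.

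This paper solves that problem. The obstacle in higher degrees is the following. To turn a trial form into a coexact one, its closed part has to be subtracted and estimated. In degree one, \cite{FM} subtracts the gradient of a function of $H^1_0(\Omega)$ and applies the Friedrichs inequality to this function. In degree $p\ge2$ the potential is a $(p-1)$-form, and $\lambda_1(\Omega)$ gives no control on it. We avoid potentials of lower degree altogether, and bound the closed part in terms of the very quantity that we wish to estimate.

The resulting inequality is strict by a factor that depends only on $n$ and $p$. We also show that it passes to the essential spectra, and we test its accuracy on the ball.

\subsection{Notations}
Throughout, $n\ge2$, $1\le p\le n-1$, and $\Omega\subset\R^n$ is a nonempty open set.
\begin{itemize}
\item $\Lambda^p$ is the space of constant $p$-forms, with orthonormal basis $(dx_I)_{|I|=p}$. Vectors are identified with $1$-forms.
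\item $\iota_\xi$ is the contraction with $\xi\in\R^n$, and $\iota_j:=\iota_{e_j}$. We have $d=\sum_jdx_j\wedge\partial_j$ and $\delta=-\sum_j\iota_j\partial_j$.
\item $\Delta=\sum_j\partial_j^2=-(d\delta+\delta d)$ acts on each coefficient separately.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of $L^2$. Functions and forms on $\Omega$ are extended by zero to $\R^n$, and a hat denotes the unitary Fourier transform.
\item $\lambda_1(\Omega)$ is the infimum of $\|\nabla f\|^2/\|f\|^2$ over $H^1_0(\Omega)\setminus\{0\}$, and $\lambda_1^{\ess}(\Omega)\in[0,\infty]$ is the infimum of the essential spectrum of the Dirichlet Laplacian.
\end{itemize}
We use the identities
\begin{equation}\label{eq:alg}
\sum_{j=1}^n|dx_j\wedge\omega|^2=(n-p)|\omega|^2\quad(\omega\in\Lambda^p),\qquad
\sum_{|I|=p}|\xi\wedge dx_I|^2=\binom{n-1}{p}|\xi|^2.
\end{equation}

\subsection{The bottom of the coexact spectrum}
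Let $H_0^p(d;\Omega)$ be the closure of $C_c^\infty(\Omega;\Lambda^p)$ for the norm $(\|E\|^2+\|dE\|^2)^{1/2}$. For smooth $\Omega$, this encodes the vanishing of the tangential trace. Extension by zero commutes with $d$ on this space. Set
$$\mathcal K:=\{E\in H_0^p(d;\Omega):dE=0\}.$$
This is a closed subspace of $L^2(\Omega;\Lambda^p)$, and its orthogonal complement $\mathcal K^\perp$ is the space of \emph{coexact} forms. The quadratic form $\|dE\|^2$, with domain $H_0^p(d;\Omega)\cap\mathcal K^\perp$, defines an injective, nonnegative, self-adjoint operator $A_p$ on $\mathcal K^\perp$. The bottom of its spectrum is
\begin{equation}\label{eq:gamma}
\gamma_p(\Omega):=\inf\left\{\frac{\|dE\|^2}{\|E\|^2}:E\in H_0^p(d;\Omega)\cap\mathcal K^\perp,\ E\neq0\right\}.
\end{equation}
We write $\gamma_p^{\ess}(\Omega)\in[0,\infty]$ for the infimum of its essential spectrum.

The quantity studied in \cite{FM} is the case $n=3$, $p=1$ of
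$$\alpha_p(\Omega):=\inf\left\{\frac{\|dE\|^2}{\|E\|^2}:E\in H_0^p(d;\Omega),\ \delta E=0,\ E\ne0\right\}.$$
Since $dC_c^\infty(\Omega;\Lambda^{p-1})\subset\mathcal K$, every coexact form satisfies $\delta E=0$. Hence
\begin{equation}\label{eq:ag}
\alpha_p(\Omega)\le\gamma_p(\Omega).
\end{equation}
A harmonic field, that is, a nonzero $E\in\mathcal K$ with $\delta E=0$, forces $\alpha_p(\Omega)=0$. Such fields are excluded from \eqref{eq:gamma}, so an upper bound on $\gamma_p$ remains informative whatever the topology of $\Omega$.

\subsection{Comparison with the Dirichlet Laplacian: formulation and main results}
The known result for general open sets reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{FM}}]\label{th:FM}
If $\Omega\subset\R^3$ is open and $\lambda_1(\Omega)>0$, then $\alpha_1(\Omega)<\lambda_1(\Omega)$.
\end{theorem}

To extend it, we consider the scale-invariant problem
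\begin{equation}\label{eq:P}\tag{$\mathcal P$}
\boxed{c_{n,p}:=\sup\left\{\frac{\gamma_p(\Omega)}{\lambda_1(\Omega)}:\Omega\subset\R^n\text{ open},\ \lambda_1(\Omega)>0\right\}}
\end{equation}

\subsubsection{Existence of a uniform gap}
Our main result is that $c_{n,p}<1$.

\begin{theorem}[Uniform gap in every degree]\label{th:main}
For every $n\ge2$, every $1\le p\le n-1$ and every nonempty open set $\Omega\subset\R^n$,
$$\gamma_p(\Omega)\le\left(1-\frac{p}{11\,n^2\log(2n)}\right)\lambda_1(\Omega).$$
\end{theorem}

The relative Hodge Laplacian is the operator of the form $\|dE\|^2+\|\delta E\|^2$ on $\{E\in H_0^p(d;\Omega):\delta E\in L^2\}$. The Hodge star makes it unitarily equivalent to the absolute Hodge Laplacian in degree $n-p$. Thus \eqref{eq:ag} gives the answer to the question of \cite{FM}.

\begin{corollary}
If $\lambda_1(\Omega)>0$, then $\alpha_p(\Omega)<\lambda_1(\Omega)$ for $1\le p\le n-1$. In each of these degrees, both the relative and the absolute Hodge Laplacian have spectrum strictly below $\lambda_1(\Omega)$.
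\end{corollary}

We state the two steps of the proof separately. The first says that a gap on $\mathcal K^\perp$ constrains the elements of $\mathcal K$.

\begin{theorem}[Low frequencies of closed forms]\label{th:low}
Assume that $\gamma_p(\Omega)>0$. Then every $Y\in\mathcal K$ satisfies
$$\int_{\R^n}\frac{|\widehat Y(\xi)|^2}{|\xi|^2}\,d\xi\le\frac{\|Y\|^2}{\gamma_p(\Omega)}.$$
\end{theorem}

The second concerns scalar functions only.

\begin{theorem}[Frequency spread of ground states]\label{th:spread}
Let $U\subset\R^n$ be a nonempty bounded open set, let $\lambda:=\lambda_1(U)$, and let $\varphi\ge0$ be a first Dirichlet eigenfunction with $\|\varphi\|=1$. Then
$$\Gamma(\varphi):=\int_{\R^n}\frac{(|\xi|^2-\lambda)^2}{\lambda(|\xi|^2+\lambda)}\,|\widehat\varphi(\xi)|^2\,d\xi\ \ge\ \Gamma_n:=\frac1{2e\,n\log(2n)}.$$
\end{theorem}

\subsubsection{The essential spectrum and the size of the gap}
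The gap persists at infinity.

\begin{theorem}[Essential spectra]\label{th:ess}
If $\lambda_1^{\ess}(\Omega)<\infty$, then, for $1\le p\le n-1$,
$$\gamma^{\ess}_p(\Omega)\le\left(1-\frac{p}{11\,n^2\log(2n)}\right)\lambda^{\ess}_1(\Omega).$$
\end{theorem}

Finally, the order $p/n^2$ cannot be improved in low degrees.

\begin{theorem}[Near-optimality]\label{th:ball}
If $1\le p\le n/4$, then
$$\frac{p}{11\,n^2\log(2n)}\le1-c_{n,p}\le\frac{32\,p}{n^2}.$$
\end{theorem}

\subsection{Plan of the paper}
Section \ref{se:gap} proves Theorems \ref{th:low} and \ref{th:spread} and combines them into Theorem \ref{th:main}. Section \ref{se:ess} applies the same argument to ground states that escape to infinity, which gives Theorem \ref{th:ess}. Section \ref{se:ball} reduces the problem in the ball to a scalar Robin problem and proves Theorem \ref{th:ball}.

\subsection{Bibliographical references}
\paragraph{Neumann and Maxwell eigenvalues.}
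For a bounded Lipschitz domain, $\gamma_{n-1}$ is the first positive Neumann eigenvalue. The Szeg\H{o}--Weinberger \cite{Weinberger} and Faber--Krahn inequalities then show that $\gamma_{n-1}/\lambda_1$ is largest for balls. Friedlander \cite{Friedlander} compared Neumann and Dirichlet eigenvalues of all indices. For the Maxwell operator, see Pauly \cite{Pauly} for convex domains, Rohleder \cite{Rohleder} for bounded Lipschitz domains and all indices, and \cite{FMess} for essential spectra.

The closest work to ours is \cite{FM}, and we take two ideas from it. One is to multiply a scalar trial function by the elements of a constant basis and to average. The other is that strictness comes from an uncertainty principle for nonnegative functions, applied through the resolvent of the free Laplacian. That principle is proved in \cite{FM} in $\R^3$, by spherical means. Theorem \ref{th:spread} has a different proof, which also uses the eigenvalue equation and gives the dependence on $n$ needed for Theorem \ref{th:ball}.

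\paragraph{Differential forms.}
On convex domains, Guerini and Savo \cite{GS} compared consecutive degrees, and Savo \cite{Savo} estimated the first eigenvalues by the axes of the John ellipsoid; see also \cite{PaulyND}. Parallel vector fields are used to change the degree of a form in \cite{GS}. Our proof of Theorem \ref{th:low} uses them too, but needs no hypothesis on the boundary.

\paragraph{Entropy methods.}
The integrated Bochner identity in Section \ref{se:spread}, together with the bound $|D^2v|^2\ge(\Delta v)^2/n$, is the computation behind the concavity of the entropy power \cite{Villani}. The gradient bound used there is a form of the reverse logarithmic Sobolev inequality for the heat semigroup \cite{BGL}. We prove both in the form that we need.

\subsection{Conclusion and perspectives}
The inequality of Ferraresso and Marletta holds in every dimension and in every degree $1\le p\le n-1$, uniformly over all open sets. We have not determined the exact value of \eqref{eq:P}. We do not know whether the logarithm can be removed, nor whether balls are maximisers for $2\le p\le n-2$. We claim no optimality when $p>n/4$.

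\section{Existence of a uniform gap: proof of Theorem \ref{th:main}}\label{se:gap}

\subsection{Low frequencies of closed forms: proof of Theorem \ref{th:low}}
\begin{lemma}\label{le:prim}
Assume that $\gamma_p(\Omega)>0$ and let $Y\in\mathcal K$. There exist $S_1,\dots,S_n\in H_0^p(d;\Omega)\cap\mathcal K^\perp$ such that $dS_j=dx_j\wedge Y$. They satisfy
\begin{equation}\label{eq:prim}
(n-p)\int_{\R^n}\frac{|\widehat Y|^2}{|\xi|^2}\,d\xi\le\sum_{j=1}^n\|S_j\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma_p(\Omega)>0$, the closed operator $d$ is bounded below on $H_0^p(d;\Omega)\cap\mathcal K^\perp$. Its range is therefore closed in $L^2$. This range is also that of $d$ on the whole of $H_0^p(d;\Omega)$.

For $R>0$, the function $g_R(x):=R\sin(x_j/R)$ is smooth and bounded, with bounded gradient. Hence $g_RY\in H_0^p(d;\Omega)$. As $dY=0$, dominated convergence gives
$$d(g_RY)=\cos(x_j/R)\,dx_j\wedge Y\longrightarrow dx_j\wedge Y\quad\text{in }L^2\text{ as }R\to\infty.$$
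So $dx_j\wedge Y$ belongs to the range of $d$, which provides $S_j$.

After extension by zero, the identity $dS_j=dx_j\wedge Y$ holds in $\R^n$. Thus $i\xi\wedge\widehat S_j=dx_j\wedge\widehat Y$, and
$$|dx_j\wedge\widehat Y(\xi)|^2\le|\xi|^2|\widehat S_j(\xi)|^2\quad\text{for a.e. }\xi.$$
We sum over $j$ using \eqref{eq:alg}, divide by $|\xi|^2$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
By \eqref{eq:gamma} and \eqref{eq:alg},
$$\sum_j\|S_j\|^2\le\frac1{\gamma_p(\Omega)}\sum_j\|dx_j\wedge Y\|^2=\frac{n-p}{\gamma_p(\Omega)}\|Y\|^2.$$
Since $p<n$, the theorem follows from \eqref{eq:prim}.
\end{proof}

\subsection{Frequency spread of ground states: proof of Theorem \ref{th:spread}}\label{se:spread}
We first recall that a ground state, extended by zero, is a subsolution in the whole space.

\begin{lemma}\label{le:sub}
In the setting of Theorem \ref{th:spread}, $\Delta\varphi+\lambda\varphi\ge0$ in $\mathcal D'(\R^n)$.
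\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\R^n)$ and $t>0$. We test the eigenvalue equation with $\psi\min(\varphi/t,1)\in H^1_0(U)$. Dropping the nonnegative term $t^{-1}\int_{\{\varphi<t\}}\psi|\nabla\varphi|^2$, we get
$$\int\min(\varphi/t,1)\,\nabla\varphi\cdot\nabla\psi\le\lambda\int\varphi\psi.$$
Now let $t\to0$, recalling that $\nabla\varphi=0$ a.e.\ on $\{\varphi=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spread}]
By scaling, we may take $\lambda=1$. Let $\nu$ be the image of the probability measure $|\widehat\varphi|^2d\xi$ under $\xi\mapsto s=|\xi|^2$. Then
$$\int s\,d\nu=1,\qquad\Gamma(\varphi)=\int\frac{(s-1)^2}{s+1}\,d\nu.$$
Set $m:=e\,\Gamma(\varphi)$. We must show that $m\ge1/(2n\log(2n))$.

Let $G(x):=(2\pi)^{-n/2}e^{-|x|^2/2}$ and define
$$u:=G*\varphi>0,\qquad v:=\log u,\qquad b:=|\nabla v|^2,\qquad V:=1+\frac{\Delta u}{u}=1+\Delta v+b.$$
Lemma \ref{le:sub} gives $V\ge0$. Since
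$$u(x)=G(x)\int e^{x\cdot y-|y|^2/2}\varphi(y)\,dy$$
and $\varphi$ has compact support, $u$ has Gaussian decay, and each derivative of positive order of $v+|x|^2/2$ is bounded. This justifies the integrations by parts below.

We write $\EE$ for the integral against the probability measure $u^2dx/Z$. By Jensen's inequality,
$$Z:=\|u\|^2=\int e^{-s}d\nu\ge e^{-1}.$$

\paragraph{Two moments of $V$}
We claim that
\begin{equation}\label{eq:mom}
0<\varepsilon:=\EE V\le m,\qquad\EE V^2\le m.
\end{equation}
By Plancherel's theorem and the bound $e^{-s}\le1/(1+s)$,
$$Z\,\EE V^2=\int(1-s)^2e^{-s}d\nu\le\Gamma(\varphi).$$
As $\int(1-s)\,d\nu=0$, we also have
$$Z\,\EE V=\int(1-s)e^{-s}d\nu=\int(1-s)(e^{-s}-e^{-1})\,d\nu.$$
The last integrand is positive for $s\ne1$, and $\nu$ has no atoms, so $\varepsilon>0$. Integrating $e^{-t}\le2/(1+t)^2$ between $s$ and $1$ gives $|e^{-s}-e^{-1}|\le|1-s|/(1+s)$. Hence $Z\,\EE V\le\Gamma(\varphi)$. Since $1/Z\le e$, this proves \eqref{eq:mom}.

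\paragraph{A Bochner identity}
Integration by parts gives $\EE\Delta v=-2\EE b$. Thus $\varepsilon=1-\EE b$ and $\EE\Delta v=-2(1-\varepsilon)$. Next,
$$\sum_j\partial_j(u^2\,\partial_{ij}v)=u^2\,\partial_i(\Delta v+b)=u^2\,\partial_iV.$$
Two more integrations by parts yield
$$\EE|D^2v|^2=-\EE[\nabla v\cdot\nabla V]=\EE[V(\Delta v+2b)]=\EE[V(V-1+b)].$$
On the other hand, $\EE|D^2v|^2\ge\frac1n\EE[(\Delta v)^2]\ge\frac1n(\EE\Delta v)^2$. With \eqref{eq:mom}, we obtain
\begin{equation}\label{eq:boch}
\frac{4(1-\varepsilon)^2}{n}\le m+\EE[Vb].
\end{equation}

\paragraph{Exponential integrability of $b$}
Fix $x$. The function $q(y):=\varphi(x+y)/u(x)$ is a probability density with respect to $G(y)\,dy$, and its barycentre is
$$z:=\int y\,q\,G\,dy=\nabla v(x).$$
The function $e^{z\cdot y-|z|^2/2}$ is also a probability density with respect to $G(y)\,dy$. Jensen's inequality and the nonnegativity of relative entropy give
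$$\log\int q^2G\,dy\ \ge\int q\log q\;G\,dy\ \ge\int\Big(z\cdot y-\frac{|z|^2}2\Big)q\,G\,dy=\frac{b(x)}2.$$
In other words, $u^2e^{b/2}\le G*(\varphi^2)$. Integrating in $x$, we find
\begin{equation}\label{eq:exp}
\EE e^{b/2}\le1/Z\le e.
\end{equation}
On $\{V>0\}$, write $b/2=\log(e^{b/2}/V)+\log V$. We apply Jensen's inequality to each term, for the probability measure $Vu^2dx/(\varepsilon Z)$. By \eqref{eq:mom} and \eqref{eq:exp},
\begin{equation}\label{eq:Vb}
\frac{\EE[Vb]}{2\varepsilon}\le\log\frac{\EE e^{b/2}}{\varepsilon}+\log\frac{\EE V^2}{\varepsilon}\le\log\frac{em}{\varepsilon^2}.
\end{equation}

\paragraph{The numerical bound}
Let $L:=\log(2n)>1.38$, and suppose that $m\le1/(2nL)$. Then $m<1/5<1/e$. The function $t\mapsto t\log(em/t^2)$ increases on $(0,\sqrt{m/e}\,]$, and this interval contains $(0,m]$. So \eqref{eq:Vb} implies $\EE[Vb]\le2m\log(e/m)$, and \eqref{eq:boch} gives
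$$4(1-m)^2\le n\,m\left(3+2\log\frac1m\right).$$
The left-hand side exceeds $4\cdot(4/5)^2=2.56$. The right-hand side increases with $m\in(0,1)$, so it is at most
$$\frac{3+2L+2\log L}{2L}\le1+\frac{1.5}{1.38}+\frac1e<2.5.$$
This contradiction proves the theorem.
\end{proof}

\subsection{Conclusion of the proof}\label{se:concl}
Write $\gamma:=\gamma_p(\Omega)$, $\theta:=p/n$ and $N:=\binom np$. We may assume that $\gamma>0$. Let $U\subset\Omega$ be a nonempty bounded open set, and let $\lambda$ and $\varphi$ be as in Theorem \ref{th:spread}. For $|I|=p$, the form $\varphi\,dx_I$ belongs to $H_0^p(d;\Omega)$. We split it orthogonally:
\begin{equation}\label{eq:split}
\varphi\,dx_I=Y_I+E_I,\qquad Y_I\in\mathcal K,\quad E_I\in H_0^p(d;\Omega)\cap\mathcal K^\perp,\qquad\|Y_I\|^2+\|E_I\|^2=1.
\end{equation}

\paragraph{The coexact parts}
We have $dE_I=d\varphi\wedge dx_I$ and $\binom{n-1}{p}=(1-\theta)N$. Hence \eqref{eq:gamma} and \eqref{eq:alg} give
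\begin{equation}\label{eq:E}
\frac1N\sum_I\|E_I\|^2\le(1-\theta)\frac\lambda\gamma.
\end{equation}

\paragraph{The closed parts}
For $\xi\neq0$, let $P(\xi)$ be the orthogonal projection of $\Lambda^p$ onto $\{\omega:\xi\wedge\omega=0\}$. Its rank is $\binom{n-1}{p-1}=\theta N$, so $\sum_I|P(\xi)dx_I|^2=\theta N$. Set
$$M_I:=\int\frac{|\xi|^2}{|\xi|^2+\lambda}\,|P(\xi)dx_I|^2\,|\widehat\varphi|^2\,d\xi.$$
We apply the identity
$$\frac s{s+1}=\frac12+\frac{s-1}4-\frac{(s-1)^2}{4(s+1)}$$
with $s=|\xi|^2/\lambda$. The middle term has zero integral against $|\widehat\varphi|^2$, so Theorem \ref{th:spread} yields
\begin{equation}\label{eq:M}
\frac1N\sum_IM_I=\theta\left(\frac12-\frac{\Gamma(\varphi)}4\right)\le\theta M_*,\qquad M_*:=\frac12-\frac{\Gamma_n}4.
\end{equation}

The extension of $Y_I$ by zero is closed in $\R^n$. Hence $P(\xi)\widehat Y_I(\xi)=\widehat Y_I(\xi)$ a.e., and
$$\|Y_I\|^2=\langle\varphi\,dx_I,Y_I\rangle\le\int|\widehat\varphi|\,|P(\xi)dx_I|\,|\widehat Y_I|\,d\xi.$$
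By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\|Y_I\|^4\le M_I\left(\|Y_I\|^2+\lambda\int\frac{|\widehat Y_I|^2}{|\xi|^2}\,d\xi\right).
\end{equation}
Theorem \ref{th:low} now gives
\begin{equation}\label{eq:Y}
\|Y_I\|^2\le\left(1+\frac\lambda\gamma\right)M_I.
\end{equation}

\paragraph{Solving for $\gamma$}
We average the last identity of \eqref{eq:split} over $I$, and insert \eqref{eq:E}, \eqref{eq:Y} and \eqref{eq:M}:
\begin{equation}\label{eq:final}
1\le(1-\theta)\frac\lambda\gamma+\theta M_*\left(1+\frac\lambda\gamma\right).
\end{equation}
Since $0<M_*<1/2$, this implies
\begin{equation}\label{eq:solve}
\gamma\le\left(1-\frac{\theta(1-2M_*)}{1-\theta M_*}\right)\lambda\le\left(1-\frac{\theta\,\Gamma_n}2\right)\lambda=\left(1-\frac p{4e\,n^2\log(2n)}\right)\lambda.
\end{equation}
By the density of $C_c^\infty(\Omega)$ in $H^1_0(\Omega)$, the infimum of $\lambda=\lambda_1(U)$ over bounded open sets $U\subset\Omega$ is $\lambda_1(\Omega)$. As $4e<11$, Theorem \ref{th:main} is proved.\qed

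\section{The gap at infinity: proof of Theorem \ref{th:ess}}\label{se:ess}
Let $B_R$ be the ball of radius $R$ centred at the origin. We need the easy half of Persson's characterisation of the essential spectrum \cite{Persson}.

\begin{lemma}\label{le:persson}
If $\lambda_1^{\ess}(\Omega)<\infty$, then for every $R>0$ the set $\Omega\setminus\overline{B_R}$ is nonempty and $\lambda_1(\Omega\setminus\overline{B_R})\le\lambda_1^{\ess}(\Omega)$.
\end{lemma}

\begin{proof}
Weyl's criterion provides $f_k\in H^1_0(\Omega)$ with $\|f_k\|=1$, $f_k\rightharpoonup0$ and $\|\nabla f_k\|^2\to\lambda_1^{\ess}(\Omega)$. By Rellich's theorem, $f_k\to0$ in $L^2_{\mathrm{loc}}(\R^n)$. Let $0\le\chi\le1$ be smooth, equal to $0$ near $\overline{B_R}$ and to $1$ outside a larger ball. Then $\chi f_k\in H^1_0(\Omega\setminus\overline{B_R})$, $\|\chi f_k\|\to1$, and $\|\nabla(\chi f_k)\|\le\|\nabla f_k\|+o(1)$.
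\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ess}]
We may assume that $\gamma_p^{\ess}(\Omega)>0$. Fix $0<g<\gamma_p^{\ess}(\Omega)$.

\paragraph{Removing the low eigenvalues}
The spectral projection $\Pi$ of $A_p$ on $[0,g]$ has finite rank. Since $A_p$ is injective, the corresponding eigenvalues are positive, and so $\gamma_p(\Omega)>0$. Every $S\in H_0^p(d;\Omega)\cap\mathcal K^\perp$ satisfies
$$\|S\|^2\le\|\Pi S\|^2+\|dS\|^2/g.$$
If $A_p\Phi=\mu\Phi$ with $\mu>0$, then $\langle S,\Phi\rangle=\langle dS,d\Phi\rangle/\mu$. Consequently, for any sequence $(S_k)$ in $H_0^p(d;\Omega)\cap\mathcal K^\perp$,
\begin{equation}\label{eq:weak}
dS_k\rightharpoonup0\quad\Longrightarrow\quad\|S_k\|^2\le\|dS_k\|^2/g+o(1).
\end{equation}

\paragraph{Escaping ground states}
By Lemma \ref{le:persson}, there are bounded open sets $U_k\subset\Omega\setminus\overline{B_k}$ with $\ell_k:=\lambda_1(U_k)\le\lambda_1^{\ess}(\Omega)+1/k$. Let $\varphi_k\ge0$ be their normalised ground states. Both $\varphi_k$ and $\nabla\varphi_k$ are bounded in $L^2$ and vanish on $B_k$, so they tend weakly to zero. Split $\varphi_k\,dx_I=Y_{I,k}+E_{I,k}$ as in \eqref{eq:split}. Then $Y_{I,k}\rightharpoonup0$ and $dE_{I,k}\rightharpoonup0$.

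By \eqref{eq:weak} and \eqref{eq:alg},
$$\frac1N\sum_I\|E_{I,k}\|^2\le(1-\theta)\frac{\ell_k}g+o(1).$$
Since $dx_j\wedge Y_{I,k}\rightharpoonup0$, \eqref{eq:weak} also applies to the primitives given by Lemma \ref{le:prim}. So \eqref{eq:prim} yields
$$\int\frac{|\widehat Y_{I,k}|^2}{|\xi|^2}\,d\xi\le\frac{\|Y_{I,k}\|^2}g+o(1).$$
Let $M_{I,k}$ be the quantity $M_I$ associated with $\varphi_k$. For nonnegative numbers, $y^2\le ay+\eta$ implies $y\le a+\sqrt\eta$. Therefore \eqref{eq:CS} gives
$$\|Y_{I,k}\|^2\le\left(1+\frac{\ell_k}g\right)M_{I,k}+o(1).$$
We average over $I$, use \eqref{eq:M} and let $k\to\infty$. This gives \eqref{eq:final}, and hence \eqref{eq:solve}, with $(\gamma,\lambda)$ replaced by $(g,\lambda_1^{\ess}(\Omega))$. It remains to let $g$ increase to $\gamma_p^{\ess}(\Omega)$.
\end{proof}

\section{The size of the gap in the ball: proof of Theorem \ref{th:ball}}\label{se:ball}
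The lower bound in Theorem \ref{th:ball} is Theorem \ref{th:main}. For the upper bound, let $B$ be the unit ball and let $1\le p\le n/4$. Recall that $\lambda_1(B)=j^2$, where $j$ is the first positive zero of the Bessel function $J_{n/2-1}$. The function
$$y(s):=\frac{s\,J_{n/2-1}(s)}{J_{n/2}(s)}$$
is smooth on $(0,j]$ and positive on $(0,j)$, with $y(0^+)=n$ and $y(j)=0$. Let $\kappa\in(0,j)$ be the smallest solution of $y(\kappa)=p$.

\subsection{Reduction to a Robin problem}
The argument below is the analogue for forms of the use of Debye potentials in a spherical cavity.

\begin{lemma}\label{le:robin}
We have $\gamma_p(B)\ge\kappa^2$.
\end{lemma}

\begin{proof}
On a smooth bounded domain, the relative Hodge Laplacian has compact resolvent and its eigenforms are smooth up to the boundary \cite{Schwarz}. Thus $\gamma:=\gamma_p(B)$ is attained by a nonzero smooth form $E$ with
$$-\Delta E=\gamma E\ \text{ and }\ \delta E=0\quad\text{in }B,\qquad x\wedge E=0\quad\text{on }\partial B.$$
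Set $W:=\iota_xE$. If $W\equiv0$, then $E=\iota_x(x\wedge E)+x\wedge W=0$ on $\partial B$. In that case $\gamma\ge j^2>\kappa^2$. We therefore assume that $W\not\equiv0$.

First, $\Delta W=\iota_x\Delta E-2\delta E=-\gamma W$. Second, the divergence theorem gives
$$\int_{\partial B_r}W=-r\int_{B_r}\delta E=0\qquad(0<r\le1).$$
Third, since $x\wedge E$ vanishes on $\partial B$, we have $\delta(x\wedge E)=-\iota_x\partial_r(x\wedge E)$ there. Hence $\iota_x\delta(x\wedge E)=0$ on $\partial B$. A direct computation gives
$$\delta(x\wedge E)=-(n-p)E-r\,\partial_rE-x\wedge\delta E.$$
It follows that $\iota_x\partial_rE=-(n-p)W$ on $\partial B$. As $\partial_rW=W+\iota_x\partial_rE$ there, we obtain
$$\partial_rW+(n-p-1)W=0\quad\text{on }\partial B.$$

So some coefficient of $W$ is a Robin eigenfunction with eigenvalue $\gamma$, with parameter $n-p-1>0$, and with zero mean on every centred sphere. Its expansion in spherical harmonics contains only degrees at least one. The lowest Robin eigenvalue of a given angular degree increases with that degree, so $\gamma$ is at least the lowest eigenvalue of degree one.

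In degree one, the radial profile for the eigenvalue $s^2$ is $r^{1-n/2}J_{n/2}(sr)$. For $0<s\le j$, its logarithmic derivative at $r=1$ is $y(s)-(n-1)$. The Robin condition thus reads $y(s)=p$, and the lowest eigenvalue is $\kappa^2$.
\end{proof}

\subsection{Conclusion of the proof}
The recurrence relations for Bessel functions give
\begin{equation}\label{eq:ric}
s\,y'(s)=n\,y(s)-y(s)^2-s^2.
\end{equation}
Let $s_0<\kappa$ be the first point at which $y=n/2$. Then $y'(s_0)\le0$, so \eqref{eq:ric} forces $s_0\ge n/2$. Hence $j>\kappa>n/2$.

Whenever $s\ge n/2$ and $0\le y(s)\le n/4$, we have $ny-y^2\le3n^2/16\le3s^2/4$, and so $y'(s)\le-s/4$. Since $y(\kappa)=p\le n/4$, the function $y$ decreases on $[\kappa,j]$ and satisfies this differential inequality throughout. Integrating it, we get
$$p=y(\kappa)-y(j)\ge\frac{j^2-\kappa^2}8.$$
With Lemma \ref{le:robin}, we conclude that
$$c_{n,p}\ge\frac{\gamma_p(B)}{\lambda_1(B)}\ge\frac{\kappa^2}{j^2}\ge1-\frac{8p}{j^2}\ge1-\frac{32\,p}{n^2}.$$
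This proves Theorem \ref{th:ball}.\qed

\end{document}
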